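\documentclass[twocolumn,amsmath,amssymb,aps,prb]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lan}{\mathcal{L}}
\newcommand{\GSD}{\Gamma_{SD}}
\newcommand{\Gapp}{\Gamma_{app}}

\begin{document}

\title{Limits to the enhancement of optical coherence in erbium-doped crystals at millikelvin temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erbium-doped crystals are operated at millikelvin temperatures in quantum memories and transducers. Photon echoes of $^{167}$Er:Y$_2$SiO$_5$ in this regime gave a spectral diffusion linewidth that falls with the pulse delay $t_{12}$, and this was taken as evidence that non-equilibrium phonons limit the coherence. Here, we derive the limits set by a dilute dipolar spin bath with and without such phonons. For any level scheme of the bath ions that obeys detailed balance, with slowest relaxation rate $R$, we prove that the apparent linewidth is at most the fraction $(1-e^{-2Rt_{12}})/2Rt_{12}$ of the true one. A cold two-level bath attains the bound. With the published $R$, it reproduces the reported fall from 58 to 26~kHz without heating. We then bound the decay for every sequence of $N$ refocusing pulses. In a cold bath the optimum follows a Langevin function and is reached asymptotically by equal spacing. For sequences longer than $1/R$, equal spacing is optimal within a constant factor at every temperature. Finally, to first order in the spin excitation, we show that pulse heating imposes a minimal decay rate on all periodic sequences, whatever the phonon lifetime.
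\end{abstract}
\maketitle

\section{Introduction}

Erbium-doped crystals combine a telecom transition with long-lived coherence. In Y$_2$SiO$_5$ (YSO), a 73~Hz optical linewidth~\cite{Boettger2009} and a hyperfine coherence time above one second~\cite{Rancic2018} have been reached at 7~T. At the weaker fields tolerated by superconducting circuits, the electron spins have to be polarized by cooling. In this way Kukharchyk et al.~\cite{Kukharchyk2019} raised the dephasing time $T_M$ of $^{167}$Er:YSO to $217~\mu$s at 0.3~T. More recently, 1.1~ms was obtained in Er:CaWO$_4$ at 0.2~T~\cite{Wo2026}.

Such experiments~\cite{Kukharchyk2019,Wo2026,Alexander2022} are analysed with the spectral diffusion (SD) formula of B\"ottger et al.~\cite{Boettger2006}. In Ref.~\cite{Kukharchyk2019}, the SD linewidth fitted to three-pulse echoes (3PE) fell with the first pulse delay on a scale of $25~\mu$s. The authors identified this scale with the lifetime of non-equilibrium phonons (NQP) and concluded that cooling alone cannot improve the coherence. They left open the theory of SD in the presence of NQP.

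Parts of that theory exist. The average over a dilute dipolar bath goes back to Klauder and Anderson~\cite{Klauder1962}. The two-pulse echo (2PE) and the 3PE are known for two-level spins in equilibrium~\cite{Hu1974,Hu1978,Laikhtman1985}, and their slow and fast regimes are in current use~\cite{Kumar2026}. Laser heating was treated for glasses by Neu et al.~\cite{Neu1997}, who counted the flips during the waiting time. Beckert et al.~\cite{Beckert2022} gave the short- and long-time decay under Carr--Purcell--Meiboom--Gill (CPMG) trains in a dipolar bath. Decoupling has been solved or optimized for individual telegraph sources~\cite{Bergli2007,Chen2010}, and limits have been derived from the noise spectrum~\cite{Khodjasteh2011,Wang2013}. The latter do not apply to a dipolar ensemble, whose Lorentzian frequency noise has no second moment.

In this article, we obtain four results which, to our knowledge, are new:
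(a) a sharp bound on the apparent SD linewidth for bath ions with any number of levels;
(b) the NQP contribution to that linewidth for any phonon release profile, which turns out to be non-positive;
(c) the smallest decay attainable with $N$ refocusing pulses;
(d) the limit that pulse heating imposes on all periodic sequences.
The work is theoretical, and all experimental numbers are taken from the literature.

\section{Model}

Bath ions occupy random (Poisson) positions with density $n$. An ion in state $\sigma$, at distance $r$ and in direction $\Omega$, shifts the optical angular frequency by $v_\Omega(\sigma)/r^3$. The states of different ions are independent Markov chains. This is the sudden-jump model underlying Ref.~\cite{Boettger2006}, except that we allow any finite number of states, e.g., the 16 ground sublevels of $^{167}$Er. In equilibrium the generator $Q$ of the chain obeys detailed balance, and $R>0$ denotes its spectral gap.

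The pulses are instantaneous and ideal. A sequence is described by the sign $f(s)$ with which phase accumulates at time $s$, and by $F(s)=\int_{-\infty}^s f$. For the 3PE, $f=1,0,-1$ on successive intervals of lengths $t_{12},t_{23},t_{12}$; the 2PE has $t_{23}=0$. For a train of $\pi$ pulses, $f=\pm1$ on $[0,t]$ and changes sign at each pulse. Outside the sequence $f=0$, and rephasing requires $\int f=0$. The total time with $f\ne0$ is denoted by $t$.

For results (b)--(d) we take two-level ions. They are excited at the rate $Rp(s)$ and decay at the rate $R[1-p(s)]$, where
\begin{equation}
p(s)=\rho+\frac1R\sum_j\varepsilon_j\,m(s-t_j)\le1 .
\label{eq:p}
\end{equation}
Here $\rho=[1+\exp(g_{env}\mu_BB/k_BT_{spin})]^{-1}$ is the excited fraction before the sequence, and we write $q=\rho(1-\rho)$. The NQP of the pulse at $t_j$ excite a fraction $\varepsilon_j$ of the spins. Their release profile $m(u)$ is an arbitrary probability density on $u\ge0$. It may thus include slow escape through the Kapitza boundary and the reabsorption found in a phonon bottleneck~\cite{Rajendran2026}. We keep $R$ fixed, since stimulated emission changes it only by a relative amount of order $p$.

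\section{Basic equations}

We write the echo amplitude as $\exp(-t_{23}/T_1-\pi\Gamma_0t-\Phi)$, with the homogeneous linewidth $\Gamma_0$. The formula of Ref.~\cite{Boettger2006}, valid for $Rt_{12}\ll1$, is then
\begin{equation}
\Phi\simeq\pi\GSD t_{12}\left(Rt_{12}+1-e^{-Rt_{23}}\right).
\label{eq:B}
\end{equation}
A fit of Eq.~(\ref{eq:B}) at fixed $t_{12}$ reads the linewidth from the step of $\Phi$ as a function of $t_{23}$. We therefore define the apparent linewidth
\begin{equation}
\Gapp(t_{12})=\frac{\Phi(t_{12},\infty)-\Phi(t_{12},0)}{\pi t_{12}} .
\label{eq:app}
\end{equation}

One ion contributes the phase $Z_\Omega/r^3$, where $Z_\Omega=\int f(s)v_\Omega(\sigma(s))ds$. The Poisson average gives $\Phi=n\int d^3r\,\E[1-\cos(Z_\Omega/r^3)]$, with $\E$ the mean over histories. Radial integration yields the standard expression~\cite{Klauder1962,Hu1974}
\begin{equation}
\Phi=\frac{\pi n}{6}\int d\Omega\;\E|Z_\Omega| .
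\label{eq:Phi}
\end{equation}
The true linewidth is $\GSD=\Gapp(0)=(n/6)\int d\Omega\,\E|v_\Omega-v'_\Omega|$, where the prime marks an independent equilibrium copy.

For two-level ions, $\Phi=\kappa\,\E|Z|$ with $Z=\int f\xi\,ds$, the occupation $\xi(s)\in\{0,1\}$, and a coupling constant $\kappa$. In the usual notation,
\begin{equation}
\kappa=2\pi\Gamma_{max},\quad \GSD=4q\Gamma_{max},\quad \kappa q=\tfrac{\pi}{2}\GSD .
\end{equation}
The dynamics can be generated by redrawing $\xi$ at Poisson times $s_k$ of rate $R$, with the outcome $\xi_k=1$ having probability $p(s_k)$. We call the intervals $(s_k,s_{k+1})$ cells. Then
\begin{equation}
Z=\sum_k\xi_kY_k,\qquad Y_k=F(s_{k+1})-F(s_k).
\label{eq:cells}
\end{equation}
The mean of $|Y|$ for a cell that starts at $s$ is
\begin{equation}
K(s)=\int_0^\infty Re^{-R\ell}\,|F(s+\ell)-F(s)|\,d\ell\le\frac1R .
\label{eq:K}
\end{equation}

For all our sequences and for any heating,
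\begin{equation}
(1-\eta)\Phi_1\le\Phi\le\Phi_1,\quad \Phi_1=\kappa R\!\int\! p(s)K(s)ds,
\label{eq:sandwich}
\end{equation}
where $\eta=(3+Rt)\sup p$. The upper bound is the triangle inequality in Eq.~(\ref{eq:cells}). For the lower bound, we keep only those histories in which a single excited cell meets the support of $f$. This support consists of at most two intervals. Given one cell, it contains at most the two ends of that cell and, on average, at most $Rt$ further Poisson points. Hence it meets on average at most $3+Rt$ other cells, and the probability that one of them is excited is at most $\eta$. For a $\pi$-pulse train the support is a single interval, and $3+Rt$ becomes $2+Rt$. Thus $\Phi_1$ is the exact exponent to first order in the excitation.

Without heating, $\Phi_1=\kappa\rho J$, where
\begin{equation}
J=R\int K(s)ds=\E\sum_k|Y_k|\le t .
\end{equation}
In this case the upper bound can be improved. Since $\sum_kY_k=0$, the positive and negative parts $Y_k^\pm$ have the same sum $A$, and $AZ=\sum_{k,l}Y_k^+Y_l^-(\xi_k-\xi_l)$. Using $\E|\xi_k-\xi_l|=2q$, we find at every temperature
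\begin{equation}
\Phi\le\tfrac{\pi}{2}\GSD J .
\label{eq:upper}
\end{equation}

To evaluate $J$, we use the level sets $\chi_y(s)=\mathbf 1[F(s)>y]-\mathbf 1[y<0]$, which have bounded support and satisfy
\begin{equation}
|F(s')-F(s)|=\int[\chi_y(s')-\chi_y(s)]^2dy .
\label{eq:level}
\end{equation}
For the 3PE, the sets $\{F>y\}$ with $0<y<t_{12}$ are intervals of length $\lambda=t_{23}+2(t_{12}-y)$. Two cells have exactly one end in such an interval if it contains a Poisson point, and none do otherwise. Integrating $2(1-e^{-R\lambda})$ over $y$ gives $J$, so that
\begin{gather}
\Phi\le\pi\GSD t_{12}\left[1-h(Rt_{12})\,e^{-Rt_{23}}\right],
\label{eq:cold}\\
h(z)=\frac{1-e^{-2z}}{2z}.\nonumber
\end{gather}
By Eq.~(\ref{eq:sandwich}), the ratio of the two sides tends to one as $\rho\to0$, uniformly in $t_{23}$. This is the cold limit of the two-level theory~\cite{Hu1978,Laikhtman1985}.

\section{Results}

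\paragraph{Spectral diffusion.}
\emph{For any level scheme and any rates obeying detailed balance,}
\begin{equation}
0\le\Gapp(t_{12})\le\GSD\,h(Rt_{12}),
\label{eq:main1}
\end{equation}
\emph{and $h$ cannot be replaced by a smaller function.}

To prove this, we fix $\Omega$ and write $\tau=t_{12}$ and $X=\int_0^\tau v(\sigma(s))ds$. Let $g_k(\sigma)$ be the mean of $e^{ikX}$ for the initial state $\sigma$. It obeys $\partial_\tau g_k=(Q+ikv)g_k$. Scalar products are taken with equilibrium weights, so $Q$ is self-adjoint.

By detailed balance, the history read backwards from the second pulse is a copy of the forward chain. Hence $\E e^{-ikZ}=\langle g_k,e^{t_{23}Q}g_k\rangle$. From $|Z|=\int_{-\infty}^\infty(1-\cos kZ)dk/\pi k^2$, the values of $\E|Z|$ at $t_{23}=0$ and $\infty$ are
\begin{align}
a_0(\tau)&=\int\frac{dk}{\pi k^2}\left(1-\|g_k\|^2\right),\\
a_\infty(\tau)&=\int\frac{dk}{\pi k^2}\left(1-|\langle1,g_k\rangle|^2\right)=\E|X-X'| .
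\end{align}
Both are Lipschitz in $\tau$ because $v$ is bounded. Their difference $b=a_\infty-a_0$ is non-negative by the Cauchy--Schwarz inequality.

The term $ikv$ conserves the norm, so the spectral gap gives
\begin{equation}
\partial_\tau\|g_k\|^2=2\langle g_k,Qg_k\rangle\le-2R\left(\|g_k\|^2-|\langle1,g_k\rangle|^2\right).
\end{equation}
Integration over $k$ and over an arbitrary range of $\tau$ shows that $\partial_\tau a_0\ge2Rb$ almost everywhere. The triangle inequality gives $\partial_\tau a_\infty\le\E|v-v'|$. Therefore
\begin{equation}
\partial_\tau b+2Rb\le\E|v-v'|,\qquad b(0)=0,
\end{equation}
and $b\le\tau h(R\tau)\,\E|v-v'|$. Integration over $\Omega$ proves Eq.~(\ref{eq:main1}). Sharpness follows from the limit $\rho\to0$ of Eq.~(\ref{eq:cold}). For several species the exponents add, and so do the bounds.

For comparison with experiment we also recall the known two-level solution~\cite{Hu1974,Hu1978} in a convenient form. Let $X_{1,2}$ be the times spent excited during the two coherent intervals. Let $D(x)$ be the difference between the probabilities of $X>x$ for an excited and an unexcited start. The events $X_1>x$ and $X_2>x$ have covariance $qe^{-Rt_{23}}D^2(x)$. Since $|X_1-X_2|=X_1+X_2-2\min(X_1,X_2)$,
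\begin{equation}
\Phi(\tau,\infty)-\Phi(\tau,t_{23})=\pi\GSD e^{-Rt_{23}}\!\int_0^\tau\! D^2dx .
\label{eq:two}
\end{equation}
Now count the decays $N_\downarrow$ during an excited time $x$ and the excitations $N_\uparrow$ during an unexcited time $\tau-x$. These are independent Poisson numbers with means $\mu_\downarrow=R(1-\rho)x$ and $\mu_\uparrow=R\rho(\tau-x)$. For the two initial states, $X>x$ means $N_\uparrow\ge N_\downarrow$ and $N_\uparrow>N_\downarrow$, respectively. So $D$ is the probability of a tie,
\begin{equation}
D=e^{-\mu_\downarrow-\mu_\uparrow}I_0\!\left(2\sqrt{\mu_\downarrow\mu_\uparrow}\right),
\label{eq:D}
\end{equation}
where $I_0$ is the modified Bessel function.

\paragraph{Non-equilibrium phonons.}
\emph{Let the first two pulses of the 3PE heat equally, $\varepsilon_1=\varepsilon_2=\varepsilon$. To first order in the excitation, and for every release profile, NQP change the apparent linewidth by an amount}
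\begin{equation}
-2\varepsilon\Gamma_{max}\int_0^{2t_{12}}m(u)du\le\delta\Gapp\le0 .
\label{eq:main2}
\end{equation}

Indeed, pulse $j$ adds $\kappa\varepsilon_j\int m(u)K(t_j+u)du$ to $\Phi_1$. Define $K_*(u)=(1-e^{-R(\tau-u)})/R$ for $u<\tau$, and $K_*=0$ otherwise. We compare $K(t_j+u)$ at the two ends of the range of $t_{23}$. For the third pulse it equals $K_*(u)$ at every $t_{23}$. For the second pulse it equals $K_*(u)$ at $t_{23}=0$ and tends to zero as $t_{23}\to\infty$. For the first pulse it equals the 2PE kernel $K_{2PE}(u)$ at $t_{23}=0$ and tends to $K_*(u)$. As $K\le1/R$, the limits pass under the integral, and
\begin{equation}
\delta\Gapp=\frac{\kappa}{\pi\tau}\int m\left[(\varepsilon_1-\varepsilon_2)K_*-\varepsilon_1K_{2PE}\right]du .
\end{equation}
We have $0\le K_{2PE}\le\tau$, and $K_{2PE}=0$ for $u>2\tau$. This proves Eq.~(\ref{eq:main2}).

Equations~(\ref{eq:K}) and (\ref{eq:sandwich}) also bound the total effect of heating. For every sequence, and to all orders in $p$,
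\begin{equation}
\Phi\le\kappa\rho t+\frac{\kappa}{R}\sum_j\varepsilon_j .
\label{eq:loss}
\end{equation}
A fixed number of pulses thus costs at most a fixed factor in amplitude, however long the phonons live.

\paragraph{Dephasing time.}
We next ask how much $\pi$ pulses can achieve when heating is absent. With the Langevin function $\Lan(x)=\coth x-1/x$, define
\begin{equation}
J_-=t\,\Lan\!\left(\frac{Rt}{N+1}\right),\quad
J_+=t\,\Lan\!\left(\frac{Rt}{N}\right)+\frac{t}{3N}.
\end{equation}
\emph{Every rephasing sequence of $N$ $\pi$ pulses and duration $t$ obeys}
\begin{equation}
\Phi\ge\frac{\pi}{2}\GSD J_-\max\!\left\{1-\rho(2+Rt),\frac{1}{2\sqrt{1+qRt}}\right\}\!.
\label{eq:main3}
\end{equation}
\emph{The CPMG sequence, $t_j=(j-\frac12)t/N$, obeys}
\begin{equation}
\Phi\le\frac{\pi}{2}\GSD J_+\min\left\{1,\sqrt{\frac{8}{1+qRt}}\right\},
\label{eq:main4}
\end{equation}
\emph{and}
\begin{equation}
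\frac{J_+}{J_-}\le\left(1+\frac1N\right)\left(1+\frac1{3N}+\frac1{Rt}\right).
\label{eq:ratio}
\end{equation}

The proof has four steps. First, we turn $J$ into a local functional. By Eq.~(\ref{eq:level}) and Parseval's identity,
\begin{align}
J&=2R\int dy\int\frac{d\omega}{2\pi}\frac{\omega^2}{R^2+\omega^2}|\hat\chi_y(\omega)|^2\nonumber\\
&=2R\int dy\;\min_\psi\int\left[(\psi-\chi_y)^2+\frac{\dot\psi^2}{R^2}\right]ds .
\label{eq:var}
\end{align}
The minimum is over continuous $\psi$ with square-integrable $\psi$ and $\dot\psi$. The second line is checked by minimizing each Fourier component.

Second, we bound $J$ from below by Neumann bracketing~\cite{Courant}. We cut the time integral at the pulses, discard the part outside $[0,t]$, and minimize separately on each of the $N+1$ intervals. On an interval of length $d$, $F$ has slope $\pm1$. Each level $y$ in its range gives a single step of $\chi_y$ at a position $a\in(0,d)$, with $|dy|=|da|$.

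On a segment of length $l$ with one free end, a function $w$ with value $\alpha$ at the other end has $\int(w^2+\dot w^2/R^2)\ge\alpha^2\tanh(Rl)/R$. Equality holds for a cosh profile. The function $w=\psi-\chi_y$ jumps by one at $a$, so the minimum on the interval is
\begin{multline}
\frac1R\min_\alpha\left[\alpha^2\tanh Ra+(1-\alpha)^2\tanh R(d-a)\right]\\
=\frac{\sinh Ra\,\sinh R(d-a)}{R\sinh Rd}.
\end{multline}
Multiplication by $2R$ and integration over $a$ give $d\,\Lan(Rd)$. For interval lengths $d_0,\dots,d_N$, therefore,
\begin{equation}
J\ge\sum_jd_j\Lan(Rd_j)\ge J_- .
\label{eq:Jlow}
\end{equation}
The last step is Jensen's inequality, which applies because $(x\coth x)''=2(x\coth x-1)/\sinh^2x\ge0$.

Third, we bound $J$ for CPMG with spacing $d=t/N$. Here $F$ is a piece of a triangular wave between $\pm d/2$, and only $|y|<d/2$ contributes. On each branch of the wave we take the minimizer just found. Neighbouring branches are mirror images, so these pieces join continuously. The range $[0,t]$ contains $N-1$ full branches and two halves. By the symmetry $a\to d-a$, they contribute $Nd\,\Lan(Rd)$ to Eq.~(\ref{eq:var}).

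The times $0$ and $t$ are midpoints of branches. For $a\le d/2$ the minimizer there has
\begin{equation}
|w|=\frac{\sinh Ra}{2\sinh(Rd/2)}\le\frac ad ,
\end{equation}
and $a>d/2$ is symmetric. Outside $[0,t]$ we let $w$ decay exponentially at the rate $R$, which costs $w^2/R$ at each end. This adds at most $8\int_0^{d/2}(a/d)^2da=d/3$ to $J$. Thus $J\le J_+$.

Equation~(\ref{eq:ratio}) follows from two properties of $\Lan$. The ratio $\Lan(x)/x=\sum_{k\ge1}2/(x^2+\pi^2k^2)$ decreases, and
\begin{equation}
\frac1{\Lan(x)}=\frac3x+\frac{I_{5/2}(x)}{I_{3/2}(x)}\le\frac3x+1 .
\label{eq:L}
\end{equation}

Fourth, we pass from $J$ to $\Phi$. The first entries in the braces of Eqs.~(\ref{eq:main3}) and (\ref{eq:main4}) follow from Eqs.~(\ref{eq:sandwich}) and (\ref{eq:upper}).

For the second entry of Eq.~(\ref{eq:main3}), we draw independent copies $\xi_k'$ on the same cells, so that $2\E|Z|\ge\E|\sum_k(\xi_k-\xi_k')Y_k|$. Each difference is a fair random sign times a variable $\zeta_k\in\{0,1\}$ of mean $2q$. For such signs, Khintchine's inequality states that $\E|\sum\pm c_k|\ge(\sum c_k^2/2)^{1/2}$~\cite{Szarek1976}. If $M$ cells with $\zeta_k=1$ meet $[0,t]$, the Cauchy--Schwarz inequality then gives
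\begin{equation}
2\E|Z|\ge\E\sum_{k:\,\zeta_kY_k\ne0}\frac{|Y_k|}{\sqrt{2M}} .
\end{equation}
Given one such cell, the mean of $M$ is at most $1+2q(2+Rt)\le2(1+qRt)$. Jensen's inequality for $M^{-1/2}$ yields $\E|Z|\ge qJ/(2\sqrt{1+qRt})$, as required.

For the second entry of Eq.~(\ref{eq:main4}), we use
\begin{equation}
\E Z^2=q\,\E\sum_kY_k^2=q\!\iint\! f(s)f(s')e^{-R|s-s'|}ds\,ds' .
\end{equation}
Since $|Y_k|\le d$ for CPMG, this is at most $q\min(dJ_+,2t/R)$. With $x=Rd$ and $J_+\ge t\Lan(x)$, Eq.~(\ref{eq:L}) gives
\begin{equation}
\frac{Rt\,\E Z^2}{qJ_+^2}\le\min\left\{3+x,\frac{2(3+x)^2}{x^2}\right\}\le7 .
\end{equation}
The inequalities $\E|Z|\le(\E Z^2)^{1/2}$ and $\min(1,7/z)\le8/(1+z)$ complete the proof.

For $N\gg1$ and $1\ll Rt\ll1/\rho$ the two bounds coincide, and
\begin{equation}
\min\Phi\simeq\frac{\pi}{2}\GSD\,t\,\Lan(Rt/N).
\label{eq:opt}
\end{equation}
No arrangement of the pulses gives a substantial gain before their mean spacing approaches $1/R$. If $\Gamma_0$ is negligible and $1\ll RT_M\ll\min(N,1/\rho)$, the longest possible dephasing time is $T_M\simeq(6N/\pi\GSD R)^{1/2}$. At any temperature, the CPMG exponent exceeds the optimum by at most the factor $4\sqrt2\,J_+/J_-$.

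\paragraph{Heating limit.}
Additional pulses also produce additional phonons. Consider any periodic train of $\pi$ pulses that rephases over its period $P$, with $\varepsilon_j=\varepsilon$. In a long train, $\Phi_1$ grows at the rate
\begin{equation}
\gamma=\kappa\rho R\langle K\rangle+\frac{\kappa\varepsilon}{P}\sum_j\int m(u)K(t_j+u)du ,
\label{eq:gamma}
\end{equation}
where the sum and the time average $\langle\cdot\rangle$ run over one period. Let $\gamma_{min}$ be the infimum over all such trains, with any number and spacing of pulses.

\emph{For every release profile $m$,}
\begin{equation}
\kappa\min\left(\rho,\frac{\varepsilon}{24}\right)\le\gamma_{min}\le\kappa\min\left(\rho,\frac{\varepsilon}{3}\right),
\label{eq:main5}
\end{equation}
\emph{and in addition}
\begin{equation}
\gamma_{min}\ge\frac{\kappa}{2e}\min(\rho,\varepsilon).
\label{eq:main6}
\end{equation}

In the proof we set $R=1$. For the upper bound we take equal spacings $d$, so that $K\le\min(1,d)$. This gives $\gamma\le\kappa(\rho+\varepsilon/d)$, which tends to $\kappa\rho$ as $d\to\infty$. As $d\to0$, the first term of Eq.~(\ref{eq:gamma}) vanishes. The weight in Eq.~(\ref{eq:K}) becomes constant over a period, so $K(t_j+u)/d$ approaches $[x^2+(1-x)^2]/2$ uniformly, where $x$ is the fractional part of $u/d$. This function has mean $1/3$. The Riemann--Lebesgue lemma then gives $\gamma\to\kappa\varepsilon/3$.

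For the lower bounds, let $a(s)$ be the time from $s$ to the next pulse, and put
\begin{equation}
G(s)=1-e^{-a(s)},\quad \bar G(s)=\int_0^\infty e^{-\ell}G(s+\ell)d\ell .
\end{equation}
We first show that $K\ge\bar G/2$. For every $c$ and $l$, we have $\int_0^l|x-c|dx\ge l^2/4=\frac12\int_0^lx\,dx$. A decreasing weight is a positive superposition of indicators of such intervals. Hence
\begin{align}
\int_0^le^{-x}|x-c|dx&\ge\frac12\int_0^lxe^{-x}dx\nonumber\\
&=\frac12\int_0^le^{-x}\left(1-e^{-(l-x)}\right)dx .
\end{align}
We split Eq.~(\ref{eq:K}) at the pulses and apply this to each piece, which proves the claim.

Next we spread each pulse over the interval that follows it. With $d_j=t_{j+1}-t_j$, choose $0<l_j\le d_j$. Set $\nu=1/(e^{l_j}-1)$ on $(t_j,t_j+l_j)$ and $\nu=0$ elsewhere. Since $\bar G(s+x)\le e^x\bar G(s)$ for $x\ge0$,
\begin{equation}
\frac1P\sum_jK(t_j+u)\ge\frac12\langle\nu(s)\bar G(s+u)\rangle .
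\label{eq:spread}
\end{equation}
The phonon delay $u$ can now be eliminated. For any positive periodic $W$, Jensen's inequality applied to each shift of $G$ gives
\begin{equation}
\langle W(s)\bar G(s+u)\rangle\ge\exp\left(\langle\ln W\rangle+\langle\ln G\rangle\right).
\label{eq:jensen}
\end{equation}
The integral of $\ln G$ over the $j$th interval has two lower bounds. Concavity gives $G\ge(a/d_j)(1-e^{-d_j})$, so it is at least $d_j[\ln(1-e^{-d_j})-1]$. It is also at least $\int_0^\infty\ln(1-e^{-a})da=-\pi^2/6$.

To obtain Eq.~(\ref{eq:main6}), we take $l_j=d_j$ and $W=1+\nu=1/(1-e^{-d_j})$. The right side of Eq.~(\ref{eq:jensen}) is then at least $1/e$. By $K\ge\bar G/2$ and Eq.~(\ref{eq:spread}), $\gamma/\kappa$ is at least $\frac12\min(\rho,\varepsilon)$ times this value.

To obtain Eq.~(\ref{eq:main5}), we take $l_j=\min(d_j,1)$ and $W=1+7.5\nu$. The integral of $\ln(WG)$ is then non-negative on every interval. For $d_j\le1$ this holds because $W(1-e^{-d_j})=1+6.5e^{-d_j}>e$. For $d_j>1$ it holds because $\ln[1+7.5/(e-1)]>\pi^2/6$. So Eq.~(\ref{eq:jensen}) gives $7.5\langle\nu(s)\bar G(s+u)\rangle\ge1-\langle G\rangle$, and Eq.~(\ref{eq:spread}) becomes
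\begin{equation}
\sum_jK(t_j+u)\ge\sum_j\frac{1-e^{-d_j}}{15}\ge\sum_j\frac{l_j}{24}.
\end{equation}
For the thermal term, we apply Eq.~(\ref{eq:Jlow}) to many periods; the ends contribute only a bounded amount. Since $d\,\Lan(d)\ge d-\min(d,1)$, we get $P\langle K\rangle\ge\sum_j(d_j-l_j)$. Altogether,
\begin{equation}
\frac{\gamma}{\kappa}\ge\frac1P\sum_j\left[\rho(d_j-l_j)+\frac{\varepsilon l_j}{24}\right]\ge\min\left(\rho,\frac{\varepsilon}{24}\right),
\end{equation}
which completes the proof.

For $\varepsilon\le\rho$, the best rate lies between $0.18\kappa\varepsilon$ and $\kappa\varepsilon/3$. For $\varepsilon<3\rho$, decoupling always improves on the long-time 2PE rate $\kappa\rho$. For $\varepsilon\ge24\rho$, the optimum is exactly $\kappa\rho$, and no periodic train improves on it. These rates describe the actual decay as long as $\eta\ll1$. They do not apply once the train has excited most of the bath spins.

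\section{Discussion}

We now compare with the $^{167}$Er:YSO data of Ref.~\cite{Kukharchyk2019}. For $R$ we take the leading coefficient of the relaxation rate reported there, $2\pi\cdot10~\text{kHz}=6.3\cdot10^4$~s$^{-1}$, and we neglect its variation with field and temperature. By Eq.~(\ref{eq:two}), a two-level bath gives a single exponential in $t_{23}$ at every $t_{12}$, so the fitted $R$ keeps its meaning. The delays of 10 and $30~\mu$s correspond to $Rt_{12}=0.63$ and $1.88$, outside the range of Eq.~(\ref{eq:B}).

\begin{table}[t]
\caption{Apparent SD linewidth at two delays $t_{12}$. The first three rows give $\Gapp/\GSD$ for $R=2\pi\cdot10$~kHz. The last two give the fitted $\Gamma_{max}$ of Ref.~\cite{Kukharchyk2019} in kHz.}
\label{table}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $10~\mu$s & $30~\mu$s & Ratio\\
\hline
Eq.~(\ref{eq:B}) & 1 & 1 & 1\\
Cold bath, Eq.~(\ref{eq:main1}) & 0.569 & 0.259 & 0.455\\
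$\rho=1/2$, Eq.~(\ref{eq:D}) & 0.551 & 0.203 & 0.37\\
\hline
Field series & 58 & 26 & 0.45\\
Temperature series & 22 & 13 & 0.59\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{table} shows that an equilibrium bath produces a fall comparable to or larger than the measured one. An exponential through the two cold-bath values has a time constant of $25~\mu$s, which is the value that was assigned to the NQP lifetime. Division by $h$ turns the field-series linewidths into 102 and 100~kHz. By Eq.~(\ref{eq:main1}), a suppression at least as strong as $h$ persists when the hyperfine levels are included, provided that all modes relax at least as fast as $R$. By Eq.~(\ref{eq:main2}), weak heating cannot supply an excess linewidth at short delays. The dependence of $\Gamma_{max}$ on $t_{12}$ is therefore not evidence for NQP.

The 2PE provides a rough independent check. For $\Gamma_{max}=100$~kHz and the reported $g_{env}=4$ and $T_{spin}=170$~mK, we have $\GSD=3.4$~kHz at 0.3~T. We set $\Gamma_0$ equal to the reported residual linewidth of 0.3~kHz. Equation~(\ref{eq:cold}) then gives $T_M\simeq170~\mu$s, whereas Eq.~(\ref{eq:B}) gives $74~\mu$s. The measured value is $217~\mu$s. The quoted uncertainty of 37~mK in $T_{spin}$ changes $\GSD$ by a factor of two to four, so this shows consistency only.

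If $\GSD$ is instead fixed by the measured $T_M$, it equals 2.5~kHz. For 56 pulses spaced by $10~\mu$s and negligible heating, Eq.~(\ref{eq:main4}) then predicts an amplitude above $1/e$ at 0.56~ms. Whether heating permits such a gain depends on $\varepsilon/\rho$, which was not measured.

Some observations remain unexplained. These are the factor of two between the field and temperature series, the dependence of the fitted $T_1$ on $t_{12}$, and the high $T_{spin}$ itself, which enters our model through $\rho$. The model also omits correlations between flip-flop partners, instantaneous diffusion and pulse errors.

\section{Conclusions}

In conclusion, the apparent SD linewidth of a dilute equilibrium bath is bounded by $\GSD h(Rt_{12})$, and a cold two-level bath attains this bound. This accounts for the delay dependence of the linewidth in $^{167}$Er:YSO without NQP. The best suppression of SD by $N$ pulses is given asymptotically by Eq.~(\ref{eq:opt}). With weak pulse heating, the lowest decay rate of any periodic train is $2\pi\Gamma_{max}\min(\rho,\varepsilon)$ up to explicit constants, independently of the phonon lifetime. By Eq.~(\ref{eq:loss}), the NQP generated within a 2PE cause only a bounded loss of amplitude. Within this model, lowering the initial spin temperature therefore keeps reducing the long-time decay rate until the homogeneous linewidth is reached.

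\begin{thebibliography}{99}

\bibitem{Boettger2009} T.~B\"ottger, C.~W. Thiel, R.~L. Cone, and Y.~Sun, Phys. Rev. B \textbf{79}, 115104 (2009).

\bibitem{Rancic2018} M.~Ran\v{c}i\'c, M.~P. Hedges, R.~L. Ahlefeldt, and M.~J. Sellars, Nat. Phys. \textbf{14}, 50 (2018).

\bibitem{Kukharchyk2019} N.~Kukharchyk, D.~Sholokhov, A.~A. Kalachev, and P.~A. Bushev, Enhancement of optical coherence in $^{167}$Er:Y$_2$SiO$_5$ crystal at millikelvin temperatures, arXiv:1910.03096.

\bibitem{Wo2026} K.~J. Wo, P.~A. Dmitriev, K.~Dasigi, F.~Hanamura, and S.~Touzard, Millisecond optical coherence and strong collective coupling in an integrated telecom rare-earth photonic platform, arXiv:2608.08221.

\bibitem{Alexander2022} J.~Alexander et al., Coherent spin dynamics of rare-earth doped crystals in the high-cooperativity regime, arXiv:2206.04027.

\bibitem{Boettger2006} T.~B\"ottger, C.~W. Thiel, Y.~Sun, and R.~L. Cone, Phys. Rev. B \textbf{73}, 075101 (2006).

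\bibitem{Klauder1962} J.~R. Klauder and P.~W. Anderson, Phys. Rev. \textbf{125}, 912 (1962).

\bibitem{Hu1974} P.~Hu and S.~R. Hartmann, Phys. Rev. B \textbf{9}, 1 (1974).

\bibitem{Hu1978} P.~Hu and L.~R. Walker, Phys. Rev. B \textbf{18}, 1300 (1978).

\bibitem{Laikhtman1985} B.~D. Laikhtman, Phys. Rev. B \textbf{31}, 490 (1985).

\bibitem{Kumar2026} A.~Manoj Kumar et al., Strongly anisotropic non-Kramers electron spin as a quantum coherence probe of angular fluctuations, arXiv:2609.03989.

\bibitem{Neu1997} P.~Neu, R.~J. Silbey, S.~J. Zilker, and D.~Haarer, Nonequilibrium spectral diffusion due to laser heating in stimulated photon echo spectroscopy of low temperature glasses, arXiv:cond-mat/9708173.

\bibitem{Beckert2022} A.~Beckert et al., Emergence of highly coherent quantum subsystems of a noisy and dense spin system, arXiv:2210.01024.

\bibitem{Bergli2007} J.~Bergli and L.~Faoro, Exact solution for the dynamical decoupling of a qubit with telegraph noise, arXiv:cond-mat/0609073.

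\bibitem{Chen2010} K.~Chen and R.-B. Liu, Dynamical decoupling for a qubit in telegraph-like noises, arXiv:1009.0984.

\bibitem{Khodjasteh2011} K.~Khodjasteh, T.~Erd\'elyi, and L.~Viola, Limits on preserving quantum coherence using multi-pulse control, arXiv:1009.1810.

\bibitem{Wang2013} Z.-Y. Wang and R.-B. Liu, No-go theorem and optimization of dynamical decoupling against noise with soft cutoff, arXiv:1210.1338.

\bibitem{Rajendran2026} S.~Rajendran et al., Phonon-bottlenecked spin relaxation of Er$^{3+}$:CaWO$_4$ at milliKelvin temperatures, arXiv:2605.18208.

\bibitem{Courant} R.~Courant and D.~Hilbert, \emph{Methods of Mathematical Physics}, Vol.~I (Interscience, New York, 1953), Chap.~VI.

\bibitem{Szarek1976} S.~J. Szarek, Studia Math. \textbf{58}, 197 (1976).

\end{thebibliography}
\end{document}
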